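\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Det}{{\rm Det}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\begin{center}
{\large\bf Painlev\'e II hierarchy as instanton sum of\\
the supersymmetric double-well matrix model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\centerline{\bf Abstract}
\vspace*{0.3cm}
{\small
We solve the supersymmetric double-well matrix model for two-dimensional type IIA
superstrings with a polynomial potential for its auxiliary field and an external
source, both of which preserve the supersymmetry. For every $n\geq1$ we construct a
potential of degree $2n$ and a complex source for which the double scaling limit is
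the Fredholm determinant of the $n$-th higher Airy kernel, with $2n$ free couplings
and the instanton fugacity. The Tracy-Widom free energy of Nishigaki and Sugino is
the case $n=1$. At each critical point, all correlation functions of traces of powers
of the auxiliary field coincide nonperturbatively with those of the $n$-th
Periwal-Shevitz unitary matrix model, which describes a type 0B string. For $n=1$
this extends the known equality of free energies to infinitely many operators of the
original model. At all physical couplings the free energy is regular and the
supersymmetry is broken. For $n\geq2$, the phase boundary of instanton condensation
has infinitely many corners.
}

\section{Introduction}
Few models allow the nonperturbative breaking of supersymmetry (SUSY) in string
theory to be followed exactly. One of them is the SUSY double-well matrix model
\cite{KS1}, which was related to two-dimensional type IIA superstrings on a
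Ramond-Ramond background in \cite{KS2}. Its instantons survive the double scaling
limit and break the SUSY \cite{EKSS}. Nishigaki and Sugino \cite{NS} summed them and
identified the partition function with the Tracy-Widom distribution \cite{TW}. The
same function governs the critical point of the unitary one-matrix model. They asked
whether this coincidence goes beyond the free energy, and what becomes of instanton
condensation at multicritical points. Later work on the model computed one- and
two-point functions of non-SUSY operators at all genera, together with one-instanton
corrections \cite{KS3,Kuroki}. To our knowledge, the nonperturbative free energy has
been available only for the undeformed action and its single critical point.

On the unitary side there is an infinite sequence of critical points \cite{PS},
identified with type 0B minimal superstrings in \cite{KMS}. Their free energies are
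given by Fredholm determinants of higher Airy kernels \cite{BBW,KZ}. These
determinants appeared for trapped fermions in \cite{LMS}, and their relation to the
Painlev\'e II hierarchy was proved in \cite{CCG}~\footnote{They differ from the
higher Tracy-Widom distributions of \cite{CIK}, which belong to multicritical edges
of Hermitian one-matrix models.}.

In this paper we show that the SUSY matrix model contains this entire sequence. We
deform it without breaking its two supersymmetries and evaluate the partition
function exactly at finite $N$. The main result, eq.~(\ref{main}), is that the
$n$-th higher Airy determinant, with all its couplings and the instanton fugacity, is
a double scaling limit of the deformed model for every $n$. We then prove equality of
correlation functions with the unitary model, eq.~(\ref{corr}), and determine the
condensation line at weak coupling, eq.~(\ref{etacr}).

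Several of our tools are known. The finite-$N$ computation follows the treatment of
external sources by Br\'ezin and Hikami \cite{BH}, who also tuned complex sources to
produce higher Airy functions; non-Gaussian versions appear in \cite{KR}. For unitary
models, the higher Airy limit is due to \cite{BBW,KZ}, and the instanton gas form of
the partition function is discussed in \cite{EMM,BRR}. The step which requires a new
construction is to find a convergent SUSY action in which the multicritical saddle
point dominates all the others. We obtain it from a uniformization theorem of
Nevanlinna.

The plan is as follows. Section~\ref{sec:model} introduces the deformed model, and
section~\ref{sec:gas} gives its instanton sum and a general scaling limit. The
multicritical free energies and the correlation functions are obtained in
section~\ref{sec:free}. Section~\ref{sec:cond} treats condensation of instantons, and
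section~\ref{sec:disc} lists open problems. The critical potentials are constructed
in appendix~\ref{app:A}, and the quartic one is checked directly in
appendix~\ref{app:B}.

\section{SUSY double-well matrix model with sources}
\label{sec:model}
Let $B,\phi$ be $N\times N$ hermitian matrices and $\psi,\bar\psi$ Grassmann-odd
matrices. We consider
\be
S=N\tr\left[P(\Lambda)-P(iB)+(iB-\Lambda)\phi^2+\bar\psi(\phi\psi+\psi\phi)\right],
\label{S}
\ee
where $\Lambda={\rm diag}(a_1,\ldots,a_N)$ is a fixed complex matrix. The polynomial
$P$ has even degree $d\geq2$ and is {\em stable}, by which we mean that
$\re P(iy)/y^d$ has a negative limit as $y\to\pm\infty$. The model of \cite{NS} is
\be
P(z)=\tfrac12z^2+\mu^2z,\qquad\Lambda=0.
\label{original}
\ee
The action is invariant under the two nilpotent supersymmetries
\begin{align}
&Q\phi=\psi,&&Q\psi=0,&&Q\bar\psi=\Lambda-iB,&&QB=0,\nonumber\\
&\bar Q\phi=-\bar\psi,&&\bar Q\bar\psi=0,&&\bar Q\psi=\Lambda-iB,&&\bar QB=0.
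\end{align}
The operators
\be
\tr\left[(iB)^k-\Lambda^k\right]
=-Q\,\tr\Big[\bar\psi\sum_{j=0}^{k-1}\Lambda^j(iB)^{k-1-j}\Big]
\label{exact}
\ee
are $Q$-exact, so each of them is an order parameter of SUSY breaking.

In terms of the eigenvalues $\lambda_i$ of $\phi$, the fermions give
$\prod_{i,j}(\lambda_i+\lambda_j)$. This is the Jacobian of $\phi\mapsto\phi^2$, and
its sign is $(-1)^{\nu_-N}$ when $\nu_-N$ eigenvalues are negative. The rest of the
integrand depends on $\phi$ only through $\phi^2$. Hence the relation
$Z_{(\nu_+,\nu_-)}=(-1)^{\nu_-N}Z_{(1,0)}$ of \cite{NS} between filling fractions
persists, and it suffices to study the sector $\phi>0$. We put $Y=N\phi^2$ and
$\omega(z)=e^{NP(z)}$, and define the grand partition function
\be
\Xi_N(\xi)=\frac{c_N}{\det\omega(\Lambda)}\int dY\,(1-\xi)^{n_-(Y)}\,e^{\tr\Lambda Y}
\int dB\,\det\omega(iB)\,e^{-i\,\tr BY}.
\label{Xi}
\ee
Here $Y$ runs over all hermitian matrices, $n_-(Y)$ is the number of its negative
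eigenvalues, and the $B$-integral is done first. The constant $c_N$ is fixed by
$\Xi_N(0)=1$; we shall see that it depends only on $N$. Then $\Xi_N(1)=Z_{(1,0)}$,
and for (\ref{original}) the parameter $\xi$ is the instanton fugacity of \cite{NS}.

\section{Instanton gas}
\label{sec:gas}
For a function $\varphi$ and two disjoint oriented contours $\Gamma,\gamma$, set
\be
\cT[\varphi]=\sum_{k\geq0}\frac{(-\xi)^k}{(k!)^2}\int_{\Gamma^k}\int_{\gamma^k}
\prod_{i=1}^k\frac{dz_i\,dw_i}{(2\pi i)^2}\frac{\varphi(z_i)}{\varphi(w_i)}
\left(\det\Big[\frac1{w_i-z_j}\Big]_{i,j=1}^k\right)^2 .
\label{T}
\ee
This series is unchanged by a constant rescaling of $\varphi$ and by a common affine
change of the variables $z,w$. Suppose that $1/(w-z)=\sum_xf_x(z)g_x(w)$, where the
sum may be an integral. The Andr\'eief (Cauchy-Binet) identity, applied to both
determinants and then to the $z$- and $w$-integrals, turns (\ref{T}) into a Fredholm
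series:
\be
\cT[\varphi]=\Det(1-\xi H\tilde H),\quad
H_{xy}=\int_\Gamma\frac{dz}{2\pi i}\,\varphi f_xf_y,\quad
\tilde H_{xy}=\int_\gamma\frac{dw}{2\pi i}\,\frac{g_xg_y}{\varphi}.
\label{factor}
\ee

\subsection{Exact formula at finite $N$}
Let $R(z)=\det(z-\Lambda)$. Let $\Gamma$ run from $-i\infty$ to $+i\infty$ with all
the $a_j$ on its right, and let $\gamma$ encircle them clockwise on the right of
$\Gamma$. We claim that
\be
\Xi_N(\xi)=\cT[\varphi],\qquad\varphi(z)=\omega(z)R(z).
\label{finiteN}
\ee
By continuity we may assume the $a_j$ to be distinct. For a polynomial $\ell$ define
\be
\hat\ell(y)=\int_{c+i\mathbb R}\frac{dz}{2\pi i}\,\ell(z)\omega(z)e^{-zy}.
\ee
Stability makes this independent of $c$, so that it decays faster than any
exponential as $y\to\pm\infty$. Let $y_k$ be the eigenvalues of $Y$ and $\triangle$
the Vandermonde determinant. By the Harish-Chandra--Itzykson--Zuber formula
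\cite{HCIZ}, the $B$-integral in (\ref{Xi}) and the angular average of
$e^{\tr\Lambda Y}$ are respectively
\be
\frac{\det[\widehat{z^{j-1}}(y_k)]}{\triangle(y)},\qquad
\frac{\det[e^{a_jy_k}]}{\triangle(a)\triangle(y)},
\ee
up to constants depending only on $N$. The factor $\triangle(y)^2$ of the measure
cancels the denominators. Replacing the monomials by the Lagrange polynomials
$\ell_k(z)=R(z)/[(z-a_k)R'(a_k)]$ cancels $\triangle(a)$. The Andr\'eief identity
then gives
\be
\Xi_N(\xi)\propto\det\left[\frac1{\omega(a_k)}
\Big(\int_{-\infty}^\infty-\,\xi\int_{-\infty}^0\Big)dy\,
e^{a_jy}\hat\ell_k(y)\right]_{j,k=1}^N .
\ee
By Fourier inversion the first integral is
$\ell_k(a_j)\omega(a_j)=\delta_{jk}\omega(a_k)$. In the second we take
$c<\min_j\re a_j$ and integrate over $y$. Thus $c_N$ depends only on $N$, and
\be
\Xi_N(\xi)=\det(1-\xi G),\qquad
G_{jk}=\frac1{\varphi'(a_k)}\int_\Gamma\frac{dz}{2\pi i}\,
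\frac{\varphi(z)}{(a_j-z)(z-a_k)}.
\label{G}
\ee
Expand this in principal minors. The minor with indices $j_1,\ldots,j_k$ equals
\be
\frac{(-1)^k}{k!}\int_{\Gamma^k}\prod_{i=1}^k\frac{dz_i}{2\pi i}
\frac{\varphi(z_i)}{\varphi'(a_{j_i})}
\left(\det\Big[\frac1{a_{j_i}-z_l}\Big]_{i,l=1}^k\right)^2 .
\ee
Since $-\sum_jh(a_j)/\varphi'(a_j)=\int_\gamma\frac{dw}{2\pi i}\,h(w)/\varphi(w)$ for
$h$ holomorphic inside $\gamma$, the sum over the indices gives (\ref{finiteN}). The
series stops at $k=N$.

Two consequences will be used. First, the replacement $P(z)\to P(z-c)$,
$\Lambda\to\Lambda+c$ leaves $\Xi_N$ unchanged. Second, the derivation holds order by
order in any polynomial perturbation of $P$, whatever its degree, because each order
only multiplies $\omega$ by a polynomial. Inserting the operator (\ref{exact})
therefore amounts to inserting $\sum_i(z_i^k-w_i^k)$ in (\ref{T}).

\subsection{Multicritical scaling limit}
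\label{sec:scaling}
From now on $m=2n+1$. Let $\Phi(v)$ be holomorphic near two piecewise smooth contours
$\Gamma,\gamma$, with $e^{N\Phi}$ single valued. We call $\Phi$ {\em $n$-critical} if
the following conditions hold.
\begin{itemize}
\item[(C1)] $\Phi(v)=(-1)^n\kappa\,v^m/m+\cO(v^{m+1})$ at the origin, with $\kappa>0$.
\item[(C2)] The contours meet only at the origin and pass through it upwards. Near
the origin, $\Gamma$ consists of the rays $\arg v=\pm(n+1)\pi/m$ and $\gamma$ of the
rays $\arg v=\pm n\pi/m$.
\item[(C3)] Away from the origin, $\re\Phi<0$ on $\Gamma$ and $\re\Phi>0$ on $\gamma$.
The contour $\gamma$ is closed. The contour $\Gamma$ is either closed or has two
vertical ends on which $\re\Phi\leq-c|v|^{2n}$, $c>0$.
\end{itemize}
Put $\epsilon=(\kappa N)^{-1/m}$ and $u=v/\epsilon$. We separate the contours by
replacing their parts in $|u|<1$ with arcs of $|u|=1$, on the left for $\Gamma$ and
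on the right for $\gamma$. As $N\to\infty$ they tend to contours
$\Gamma_\infty,\gamma_\infty$ in the $u$-plane, each made of two rays and an arc.

Suppose that $J_N(u)\to\sum_{k=1}^{2n}t_ku^k$ locally uniformly, and that
$|J_N(u)|\leq C(1+|u|^{2n})$ on the contours. Then
\be
\lim_{N\to\infty}\cT\big[e^{N\Phi(v)+J_N(v/\epsilon)}\big]=\tau_n(\xi,t):=\cT[e^W],
\qquad W(u)=(-1)^n\frac{u^m}{m}+\sum_{k=1}^{2n}t_ku^k,
\label{limit}
\ee
where the contours on the right are $\Gamma_\infty,\gamma_\infty$.

To prove this, note that (C1)--(C3) imply
$N|\re\Phi(\epsilon u)|\geq c'\min(|u|^m,|u|^{2n}/\epsilon)$ on the contours for
$|u|>1$, while $N\Phi$ is bounded on the arcs. For large $N$, both $|\varphi|$ on
$\Gamma$ and $1/|\varphi|$ on $\gamma$ are therefore at most $C'e^{-|u|^{2n}}$. On
bounded sets $\varphi\to e^W$. The rescaled contours stay a distance $\delta>0$
apart, so Hadamard's inequality bounds the squared determinant by $k^k\delta^{-2k}$.
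The $k$-th term of (\ref{T}) thus converges and is bounded by $C''^kk^k/(k!)^2$,
which is summable. This proves (\ref{limit}).

The bounds are locally uniform in $(\xi,t)\in\mathbb C^{2n+1}$. They also hold, with
an extra factor $k^r$, after $r$ insertions of the form $\sum_i(z_i^p-w_i^p)$ in the
rescaled variables. Hence all $t_p$-derivatives converge as well. For $p>2n$ we
define $\partial_{t_p}\tau_n$ by these insertions, that is, by termwise
differentiation at $t_p=0$.

We have $\re z<0<\re w$ on $\Gamma_\infty\times\gamma_\infty$, so that
$1/(w-z)=\int_0^\infty e^{(z-w)x}dx$. By (\ref{factor}),
\be
\tau_n(\xi,t)=\Det(1-\xi H\tilde H),
\label{tau}
\ee
where $H,\tilde H$ act on $L^2(0,\infty)$ with the kernels $A(x+y)$,
$\tilde A(x+y)$, and
\be
A(x)=\int_{\Gamma_\infty}\frac{du}{2\pi i}\,e^{W(u)+ux},\qquad
\tilde A(x)=\int_{\gamma_\infty}\frac{du}{2\pi i}\,e^{-W(u)-ux}.
\ee
We write $s=t_1$, which merely shifts $x$. If the other couplings vanish, then
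$A(x)=\tilde A(x)=A_n(x+s)$, where $A_n$ is the higher Airy function obeying
$A_n^{(2n)}=(-1)^{n+1}xA_n$, and $A_1={\rm Ai}$. In that case $H\tilde H$ is the
$n$-th higher Airy kernel on $[s,\infty)$.

\section{Free energy and instanton sum}
\label{sec:free}
\subsection{Multicritical points of the SUSY model}
Condition (C1) is easy to meet by tuning Taylor coefficients. The real constraint is
the global condition (C3), which must hold for a stable potential and for the
contours prescribed in (\ref{finiteN}). Appendix~\ref{app:A} proves the following.

{\em For every $n\geq1$ there are a real stable polynomial $P_n$ of degree $2n$ and
distinct nonzero numbers $b_1,\ldots,b_n$, forming a set invariant under complex
conjugation, such that
\be
\Phi(v)=P_n(v)+\frac1n\sum_{j=1}^n\log\Big(1-\frac v{b_j}\Big)
\label{Phi}
\ee
is $n$-critical. The contour $\Gamma$ runs from $-i\infty$ to $+i\infty$, and
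$\gamma$ encircles all the $b_j$ clockwise on its right.}

Let $N$ be a multiple of $n$, let $\Lambda$ have each $b_j$ as an eigenvalue $N/n$
times, and take
\be
P(z)=P_n(z)+\frac1N\sum_{k=1}^{2n}t_k\Big(\frac z\epsilon\Big)^k,\qquad
\epsilon=(\kappa N)^{-1/(2n+1)}.
\label{dsl}
\ee
The added coefficients are $\cO(N^{k/m-1})$, so $P$ is stable for large $N$. Up to a
constant, $\varphi$ in (\ref{finiteN}) is $\exp[N\Phi+\sum_kt_k(z/\epsilon)^k]$.
Combining (\ref{finiteN}) with (\ref{limit}), we obtain our main result:
\be
\boxed{\ \lim_{N\to\infty}\Xi_N(\xi)=\tau_n(\xi,t)=\Det(1-\xi H\tilde H)\ }
\label{main}
\ee
{\em for every $n\geq1$, locally uniformly in the complex variables
$\xi,t_1,\ldots,t_{2n}$.} The limit is universal, in the sense that any other stable
action with an $n$-critical $\Phi$ and such contours gives the same function.

For $n=1$ one has $P_1=z+z^2/2$, $b_1=1$ and $\kappa=1$. After the shift of $z$ and
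$\Lambda$ by one, this is the model (\ref{original}) at $\mu^2=2+N^{-2/3}s$, and
(\ref{main}) is the result of \cite{NS}. For $n=2$ a quartic term is enough
(appendix~\ref{app:B}). Up to a constant, the action is
\be
S=N\tr\left[\frac{B^4}{72}+\frac{B^2}{12}+iB(\phi^2-\mu^2)-\Lambda\phi^2
+\bar\psi(\phi\psi+\psi\phi)\right],
\label{quartic}
\ee
with
\be
b_{1,2}=\frac{3\pm i\sqrt3}{2},\qquad\mu^2=\frac12+18^{-1/5}N^{-4/5}s.
\ee

The source is needed because (C1)--(C3) force $\Lambda$ to have at least $n$ distinct
eigenvalues. Indeed, $n$ of the sectors at the origin with $\re\Phi<0$ lie inside
$\gamma$. By the minimum principle, the component of $\{\re\Phi<0\}$ containing each
of them contains an eigenvalue. Two of them cannot lie in one component, since a loop
through both would enclose a sector with $\re\Phi>0$, against the maximum principle.

\subsection{Regularity and SUSY breaking}
We call the couplings {\em physical} if $t_k$ is real for odd $k$ and imaginary for
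even $k$. Then $W$ is imaginary on the imaginary axis, and $w=-\bar z$ gives
$\tilde A=\bar A$. Thus $K:=H\tilde H=HH^\dagger\geq0$. It is of trace class because
$A(x)$ decays exponentially as $x\to+\infty$.

A standard argument gives $\|K\|<1$. Between the rays of $\Gamma_\infty$ and the
imaginary axis we have $\re W'(u)\geq c|u|^{2n}$ for large $|u|$, and hence
$\re W(u)\leq-c|\re u||u|^{2n}$. For $f\in C_c^\infty(0,\infty)$ we may therefore
move $\Gamma_\infty$ to the imaginary axis in
\be
g(x)=\int_0^\infty A(x+y)f(y)\,dy,\qquad x\in\mathbb R.
\ee
There $|e^W|=1$, so Plancherel's theorem gives $\|g\|_{L^2(\mathbb R)}=\|f\|$. By
density this holds for all $f\in L^2(0,\infty)$. The function $Hf$ is the restriction
of $g$ to $x>0$. If the compact operator $H$ had norm one, some nonzero $g$ would
vanish on $x<0$. This is impossible because $g$ is entire.

It follows that the instanton sum
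\be
F(\xi,t)=-\log\tau_n=\sum_{k\geq1}\xi^kF_{k\text{-inst}},\qquad
F_{k\text{-inst}}=\frac1k\Tr K^k,
\ee
converges for $|\xi|\leq1$ and is real analytic in all physical couplings. Since
$\partial_sA=A'$, the kernel of $\partial_sK$ is $-A(x)\bar A(y)$. The order
parameter is therefore
\be
\lim_{N\to\infty}\frac1\epsilon\big\langle\tr(iB-\Lambda)\big\rangle
=\partial_s\log\tau_n(1,t)=\big\langle A,(1-K)^{-1}A\big\rangle>0 .
\ee
Thus {\em at each multicritical point the free energy has no singularity, and the
SUSY is broken, for all physical couplings and in every filling fraction.}

When the even couplings vanish, (\ref{tau}) is the determinant studied in \cite{CCG},
whose $j$-th parameter is $(-1)^n(2j+1)t_{2j+1}$, $1\leq j\leq n-1$. Theorem 1.1 of
that paper states that, for $0<\xi\leq1$,
\be
F(\xi,s)=\int_s^\infty(x-s)\,q(x)^2\,dx,
\ee
where $q((-1)^{n+1}x)$ is a real solution, without real poles, of the homogeneous
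$n$-th equation of the Painlev\'e II hierarchy. For the action (\ref{quartic}) the
equation is
\be
q''''=10qq'^2+10q^2q''-6q^5-sq .
\ee
The large gap asymptotics of \cite{CCG} gives
\be
F(1,s)\sim\frac{n^2}{(n+1)(2n+1)}\binom{2n}{n}^{-1/n}|s|^{2+1/n}\qquad(s\to-\infty).
\ee
The free energy joins this power law smoothly to the exponentially small instanton
effects at $s\to+\infty$.

\subsection{Correlation functions and the unitary matrix model}
Consider the normalized Haar integral
\be
Z^{U}=\int_{U(N)}dU\,e^{\tr[V_+(U)+V_-(U^{-1})]},\qquad
V_\pm(x)=\sum_{k\geq0}c_k^\pm x^k,
\ee
with polynomials $V_\pm$. The Geronimo-Case-Borodin-Okounkov formula \cite{BO} states
that $Z^U=Z^{\rm pl}\,\Det(1-H\tilde H)$, where
\be
\log Z^{\rm pl}=N(c_0^++c_0^-)+\sum_{k\geq1}kc_k^+c_k^- .
\label{Zpl}
\ee
Here $H,\tilde H$ are the matrices (\ref{factor}) with $f_l(z)=z^l$,
$g_l(w)=w^{-l-1}$, $l\geq0$, and
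\be
\varphi(x)=x^Ne^{V_+(x)-V_-(1/x)} .
\ee
The contours are counterclockwise circles with $|z|<1<|w|$. Thus $Z^U/Z^{\rm pl}$ is
again the series (\ref{T}), at $\xi=1$.

The $n$-th critical point of \cite{PS} and its neighborhood are given by
\be
V_\pm(x)=N\hat\kappa\sum_{k=1}^n\binom{2n}{n+k}\frac{x^k}{k}
+\sum_{k=1}^{2n}t_k^\pm\Big(\frac{-1-x}{\hat\epsilon}\Big)^k,
\ee
where $\hat\kappa=1/\binom{2n}{n}$ and $\hat\epsilon=(\hat\kappa N)^{-1/m}$. At
$t^\pm=0$ we have $\varphi\propto e^{N\hat\Phi}$, where $\hat\Phi$ vanishes at $x=-1$
and
\be
x\,\frac{d\hat\Phi}{dx}=\hat\kappa\,(2+x+x^{-1})^n .
\ee
In the variable $v=-1-x$ this gives (C1) with $\kappa=\hat\kappa$. On the unit circle
$\re\hat\Phi=0$, and its outward derivative is positive except at $x=-1$. At that
point the sectors adjacent to the circle are centered on the rays of (C2). Curves
that leave $x=-1$ along these rays and then follow the circle closely, $\Gamma$
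inside and $\gamma$ outside, satisfy (C2) and (C3). Finally,
\be
J_N(u)=\sum_kt_k^+u^k-\sum_kt_k^-\Big(\frac{-u}{1+\hat\epsilon u}\Big)^k
\ee
satisfies the hypotheses of section~\ref{sec:scaling}. Hence
\be
\lim_{N\to\infty}Z^U/Z^{\rm pl}=\tau_n(1,t),\qquad t_k=t_k^+-(-1)^kt_k^- .
\ee
Real unitary actions, $t_k^-=\overline{t_k^+}$, give exactly the physical couplings.

Define scaling operators in the two models, for all $k\geq1$, by
\be
\sigma_k=\epsilon^{-k}\,\tr\big[(iB)^k-\Lambda^k\big],\qquad
\hat\sigma_k=\hat\epsilon^{-k}\,\tr(-1-U)^k-\partial_{t_k^+}\log Z^{\rm pl}.
\ee
Since (\ref{Zpl}) is linear in $V_+$, it contributes only to one-point functions,
where we have subtracted it. In both models an insertion of the $k$-th operator acts
on (\ref{T}) as $\partial_{t_k}$, and section~\ref{sec:scaling} shows that all such
derivatives converge. Therefore, {\em for all $r,k_1,\ldots,k_r\geq1$ and wherever
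$\tau_n(1,t)\neq0$, the connected correlation functions obey}
\be
\lim_{N\to\infty}\langle\sigma_{k_1}\cdots\sigma_{k_r}\rangle_c
=\partial_{t_{k_1}}\cdots\partial_{t_{k_r}}\log\tau_n(1,t)
=\lim_{N\to\infty}\langle\hat\sigma_{k_1}\cdots\hat\sigma_{k_r}\rangle_c .
\label{corr}
\ee
This includes all physical couplings. No further subtraction or operator mixing is
needed on the SUSY side.

For the undeformed model (\ref{original}), the dictionary is
$1+iB\leftrightarrow-(1+U)$ and
\be
\sigma_k=N^{k/3}\,\tr[(1+iB)^k-1].
\ee
Thus (\ref{corr}) answers the question of \cite{NS} affirmatively for these
operators. For example, shifting and rescaling $u$ in (\ref{limit}) shows that $t_2$
acts as $s\to s+t_2^2$ and $t_3$ as $s\to(1-3t_3)^{-1/3}s$. In terms of the
Hastings-McLeod solution $q$, the limits are
\be
\langle\sigma_1\rangle=\tfrac12\langle\sigma_2\sigma_2\rangle_c=\int_s^\infty q^2dx,
\qquad\langle\sigma_2\rangle=0,\qquad
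\langle\sigma_3\rangle=s\int_s^\infty q^2dx .
\ee

\subsection{Weak coupling behavior}
\label{sec:weak}
In this subsection and the next section we take $n\geq2$ and $t_k=0$ for $k\geq2$.
Then $H$ is real symmetric, with kernel $A_n(s+x+y)$, and $K=H^2$. Put
\be
\theta=\frac\pi{2n},\qquad\zeta=ie^{i\theta}.
\ee
We first recall the asymptotics of $A_n(x)$ as $x\to+\infty$. With $u=x^{1/2n}y$ the
exponent is $x^{m/2n}h(y)$, where $h(y)=(-1)^ny^m/m+y$. Take the vertical line
through the saddle points $\zeta,\bar\zeta$. On its upper half write
$y=ire^{i\delta}$, with $r\sin\delta=\sin\theta$. Along the line, $\re h$ is
stationary at $\delta=k\theta$, $1\leq k\leq n$, where it equals
$-[1+(-1)^kr^{2n}/m]\sin\theta$. The maximum is attained only at $k=1$, which is the
saddle point. Laplace's method gives $A_n(x)=\re\alpha(x)+o(|\alpha(x)|)$, with
\be
\alpha(x)=\frac{x^{-(2n-1)/4n}}{\sqrt{n\pi}}
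\exp\Big(\frac{2n}m\,\zeta\,x^{m/2n}+\frac{i\theta}2-\frac{i\pi}4\Big).
\ee

As $s\to+\infty$, the ratio $\alpha(s+s^{-1/2n}x)/\alpha(s)$ tends to $e^{\zeta x}$.
By convexity of $x^{m/2n}$, its modulus is at most $e^{-x\sin\theta}$. Define
\be
\lambda=s^{m/2n},\qquad
\rho^2=\frac{e^{-\frac{4n}m\lambda\sin\theta}}{n\pi\lambda},\qquad
\chi=\frac{2n}m\lambda\cos\theta+\frac\pi4-\frac\theta2 .
\ee
After the unitary rescaling of $x,y$ by $s^{-1/2n}$, dominated convergence shows that
$H/\rho$ differs by $o(1)$ in the Hilbert-Schmidt norm from the rank two kernel
\be
\re\big[e^{i\arg\alpha(s)}e^{\zeta(x+y)}\big].
\label{rank2}
\ee
From $\int_0^\infty e^{2\zeta x}dx=-1/(2\zeta)$ and
$\int_0^\infty|e^{\zeta x}|^2dx=1/(2\sin\theta)$, its two nonzero eigenvalues have
the sum $\frac12\cos\chi$ and the product $-\frac1{16}\cot^2\theta$. They are
\be
\ell_\pm=\frac14\Big(\cos\chi\pm\sqrt{\cos^2\chi+\cot^2\theta}\Big),
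\label{ell}
\ee
and both are bounded away from zero. Consequently, for each $k$,
\be
F_{k\text{-inst}}=\frac{\rho^{2k}}k\left(\ell_+^{2k}+\ell_-^{2k}+o(1)\right).
\ee
Two instanton modes of comparable weight are present. In particular, the two-instanton
term of $\tau_n$ is $\xi^2\rho^4[(\cot^4\theta)/256+o(1)]$. The cancellation of its
leading order, observed for $n=1$ in \cite{NS}, does not occur for $n\geq2$.

\section{Condensation of instantons}
\label{sec:cond}
Following \cite{NS}, write $\xi=e^\eta$ and define the condensation line
$\eta_{\rm cr}(s)$ by the first zero of $\tau_n$ as $\eta$ increases. Then
$\eta_{\rm cr}=-\log\|K\|$, which is positive for all $s$. From (\ref{ell}), as
$s\to+\infty$,
\be
\eta_{\rm cr}(s)=\frac{4n}m\lambda\sin\theta+\log(16n\pi\lambda)
-2\log\Big(|\cos\chi|+\sqrt{\cos^2\chi+\cot^2\theta}\Big)+o(1).
\label{etacr}
\ee
The absolute value produces corners in the leading term. We now show that they are
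not rounded by the corrections: {\em for $n\geq2$ the exact condensation line has
infinitely many corners.}

For large $s$, the largest and smallest eigenvalues $h_\pm=\rho(\ell_\pm+o(1))$ of $H$
are simple, hence analytic in $s$, and all others are $o(\rho)$. Let $f_\pm$ be the
real normalized eigenfunctions, and put $\eta_\pm=-\log h_\pm^2$. Then
$\eta_{\rm cr}=\min(\eta_+,\eta_-)$. The kernel depends only on $s+x+y$, so
\be
(\partial_sH)f=(Hf)',\qquad(Hf)'+Hf'=-f(0)\,A_n(s+\cdot).
\label{hankel}
\ee
The first identity gives
$\partial_sh_\pm=h_\pm\langle f_\pm,f_\pm'\rangle=-\frac12h_\pm f_\pm(0)^2$, that is,
\be
\partial_s\eta_\pm=f_\pm(0)^2 .
\label{slope}
\ee
Apply the second identity to $f_+$ and pair it with $f_-$. Since
$\langle A_n(s+\cdot),f_\pm\rangle=h_\pm f_\pm(0)$, we find
\be
(h_++h_-)\langle f_-,f_+'\rangle=-h_-f_+(0)f_-(0).
\label{cross}
\ee

The sum $h_++h_-=\rho(\frac12\cos\chi+o(1))$ changes sign near every sufficiently
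large zero of $\cos\chi$. At each of its zeros $\eta_+=\eta_-$, and (\ref{cross})
shows that one of $f_\pm(0)$ vanishes. They cannot both vanish, for then
$A_n(s+\cdot)$ would be orthogonal to $f_+$ and $f_-$. But after the rescaling of
section~\ref{sec:weak}, the span of $f_\pm$ tends to the range of (\ref{rank2}),
while $A_n(s+\cdot)/|\alpha(s)|$ approaches the function
$\re[e^{i\arg\alpha(s)}e^{\zeta x}]$. This function lies in that range and has norm
bounded below.

By (\ref{slope}), the two branches therefore cross with different slopes. The slope
of $\eta_{\rm cr}$ is positive on the left of the crossing and drops exactly to zero
at it. At each such corner $\tau_n$ has a double zero in $\xi$, so that the two
instanton modes condense together.

\section{Discussions}
\label{sec:disc}
We have shown that the Tracy-Widom free energy is the first member of an infinite
family of double scaling limits of the SUSY double-well matrix model. Each member
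agrees with a Periwal-Shevitz model in its free energy and in all correlation
functions of the operators $\sigma_k$. The smooth crossover and the SUSY breaking
found in \cite{NS} hold throughout the family, whereas the structure of the instanton
gas changes for $n\geq2$.

We close with the limits of these results and some open problems.
\begin{enumerate}
\item
Our statements concern matrix integrals. Their reading in terms of type 0B strings
rests on the identification in \cite{KMS}. We do not know which type IIA worldsheet
background, if any, corresponds to the deformed action with $n\geq2$.
\item
The dictionary (\ref{corr}) does not cover the odd powers of $\phi$ studied in
\cite{KS3,Kuroki}, or the fermionic operators. It would be useful to know whether
they have counterparts in the unitary model.
\item
For $n\geq3$ the potentials are specified by a conformal map, and we have no closed
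formula for their coefficients. The source $\Lambda$ that we use for $n\geq2$ is
complex and breaks $U(N)$.
\item
Formula (\ref{finiteN}) also applies when $\gamma$ encloses a different number of the
sectors at a multiple saddle point, as it must for scalar $\Lambda$ and $n\geq2$.
Whether the resulting partition functions are free of real zeros is left open.
\end{enumerate}

\appendix
\section{Construction of the multicritical potentials}
\label{app:A}
We first build the Riemann surface on which $f=e^{n\Phi}$ is to live, so that the
contours exist by construction. We then identify the surface with the $v$-plane.

\subsection{The surface}
Take copies $\mathsf V_0,\ldots,\mathsf V_n$ of the half-plane $\re T\leq0$ and copies
$\mathsf M_0,\ldots,\mathsf M_n$ of the half-plane $\re T\geq0$, each with the
function $f=e^T$. Take also $n$ discs $\mathsf D_j=\{|f|\leq1\}$. The upper and lower
rays of a half-plane are $T\in\pm i[0,\infty)$. Glue the pieces as follows, always
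preserving $f$.
\begin{itemize}
\item[(i)] For $1\leq k\leq n$, glue the upper ray of $\mathsf M_k$ to that of
$\mathsf V_k$, and the lower ray of $\mathsf M_k$ to that of $\mathsf V_{k-1}$.
\item[(ii)] On the boundary of $\mathsf M_0$, glue the ray $i[2\pi n,\infty)$ to the
upper ray of $\mathsf V_0$, and the lower ray to that of $\mathsf V_n$. Glue the
segment $i[2\pi(j-1),2\pi j]$ to the rim of $\mathsf D_j$, for $1\leq j\leq n$.
\item[(iii)] Slit $\mathsf M_0$ along the horizontal ray from $T_*=2\pi n+i\pi n$ to
$+\infty$. Insert cyclically $n-1$ copies of the whole $T$-plane, slit along the same
ray.
\end{itemize}
Steps (i) and (ii) identify all the endpoints to one point $O$. The result is
homeomorphic to a plane, divided by $2n+2$ rays from $O$ and by $n$ loops at $O$
placed side by side in one of the regions between the rays. The sectors at $O$ belong,
in counterclockwise order, to
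\be
\mathsf V_0,\mathsf M_1,\mathsf V_1,\ldots,\mathsf M_n,\mathsf V_n,\
\mathsf M_0,\mathsf D_1,\mathsf M_0,\ldots,\mathsf D_n,\mathsf M_0 .
\label{sectors}
\ee
There are $2m$ of them, each of angle $\pi$, so $f-1$ has a zero of order $m$ at $O$.
Step (iii) preserves the topology and creates a critical point of multiplicity $n-1$.

There are no other critical points. The zeros of $f$ are the $n$ centers of the
discs, and they are simple. The surface has $2n$ logarithmic branch points over
$f=0$. In cyclic order they are the regions $\re T\to-\infty$ of
$\mathsf V_0,\ldots,\mathsf V_n$, followed by those of the $n-1$ inserted planes.

\subsection{Uniformization}
We use the following theorem of Nevanlinna \cite{Nev}, in the form of Theorem 1.1 of
\cite{BPM}. Let a simply connected Riemann surface be spread over $\mathbb C$ by $f$,
with $d_2<\infty$ critical points counted with multiplicity. Suppose that its
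completion in the metric $|df|$ adds only $d_1<\infty$ logarithmic branch points.
Then the surface is conformally $\mathbb C$, and $f'=\Pi_2e^{\Pi_1}$ with polynomials
$\Pi_1,\Pi_2$ of degrees $d_1,d_2$.

In our case $d_1=2n$. Place $O$ at $v=0$. The entire function $f$ has finite order and
$n$ simple zeros $b_j$, so Hadamard's theorem gives
\be
f(v)=e^{nP_n(v)}\prod_{j=1}^n\Big(1-\frac v{b_j}\Big)
\ee
with a polynomial $P_n$, $P_n(0)=0$. Differentiation shows that $nP_n-\Pi_1$ is
constant, so $P_n$ has degree $2n$. This defines (\ref{Phi}).

The surface has an antiholomorphic involution which conjugates $f$. It exchanges
$\mathsf V_k\leftrightarrow\mathsf V_{n-k}$,
$\mathsf M_k\leftrightarrow\mathsf M_{n+1-k}$ for $k\geq1$, and
$\mathsf D_j\leftrightarrow\mathsf D_{n+1-j}$. It acts on $\mathsf M_0$ by
$T\mapsto\bar T+2\pi in$ and reverses the order of the inserted planes. As it fixes
$O$, we can rotate $v$ so that it becomes $v\mapsto\bar v$. Then $P_n$ is real and the
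set $\{b_j\}$ is invariant under conjugation.

In the $v$-plane the sectors (\ref{sectors}) all have opening $\pi/m$. The block of
$2n-1$ sectors from $\mathsf D_1$ to $\mathsf D_n$ is invariant under the involution,
and we choose the sign of $v$ so that it is centered on the positive axis. The two
adjacent sectors of $\mathsf M_0$ are then centered on $\arg v=\pm n\pi/m$, and those
of $\mathsf V_0,\mathsf V_n$ on $\arg v=\pm(n+1)\pi/m$. Since $\re\Phi>0$ in
$\mathsf M_0$, condition (C1) holds with $\kappa>0$.

The logarithmic branch points correspond to the $2n$ directions, spaced by $\pi/n$,
in which $\re P_n$ decreases fastest. The directions of $\mathsf V_0$ and
$\mathsf V_n$ are $n$ steps apart, hence opposite. They are also mirror images in the
real axis, so they are $\pm\pi/2$. Thus $P_n$ is stable.

\subsection{Contours}
Let $\Gamma$ consist of the negative real $T$-axes of $\mathsf V_n$ and
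$\mathsf V_0$. Away from $O$ it has $\re\Phi<0$ and contains no fixed point of the
involution, so it runs from $-i\infty$ to $+i\infty$ and crosses the real axis only at
the origin. By stability, its ends can be made vertical, with
$\re\Phi\leq-c|v|^{2n}$.

Let $\gamma$ be the semicircle $|T-i\pi n|=\pi n$ in $\mathsf M_0$, which does not
meet the slit. Both of its ends are $O$, so it is a closed curve, and $\re\Phi>0$ on
the rest of it. It encloses all the discs and hence all the $b_j$. Its interior is
disjoint from $\Gamma$ and contains small positive $v$, so it lies on the right of
$\Gamma$. We orient it clockwise.

At $O$ both contours are tangent to the rays in (C2), and they can be straightened
there without changing the sign of $\re\Phi$. This proves the statement containing
(\ref{Phi}).

\section{The quartic potential}
\label{app:B}
For (\ref{quartic}) at $s=0$ we have
\be
\Phi=\frac v2+\frac{v^2}{12}-\frac{v^4}{72}+\frac12\log\Big(1-v+\frac{v^2}3\Big),
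\qquad\Phi'=\frac{v^4(3-v)}{18(v^2-3v+3)} .
\ee
So (C1) holds with $n=2$ and $\kappa=1/18$. On the imaginary axis,
\be
\frac d{dy}\re\Phi(iy)=-\frac{y^5(y^2+6)}{18\,|3-y^2-3iy|^2},
\ee
and $\re\Phi(iy)<0$ for $y\neq0$. We take this axis as $\Gamma$, bent near the origin
onto the rays $\arg v=\pm3\pi/5$.

On $(0,3]$ the function $\Phi$ is positive and increasing, and $v=3$ is a simple
saddle point. Consider the paths of steepest ascent which leave $v=0$ in the direction
$2\pi/5$ and $v=3$ upwards. They cannot reach the imaginary axis, where
$\re\Phi\leq0$, or cross the real axis, which consists of gradient lines. The open
first quadrant contains no critical point. Hence both paths go to infinity in the
direction $\pi/4$, and they can be joined far away by an arc on which $\re\Phi>0$.

Together with $[0,3]$ they bound a region with $\re\Phi\geq0$ on its boundary. This
region contains the sector around $\arg v=\pi/5$, where $\re\Phi<0$ near the origin.
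By the minimum principle it contains $(3+i\sqrt3)/2$. The two paths and the arc, with
their mirror images, form the required contour $\gamma$.

\begin{thebibliography}{99}
{\small
\bibitem{KS1} T.~Kuroki and F.~Sugino, Nucl.\ Phys.\ B {\bf 830} (2010) 434
[{\tt arXiv:0909.3952}]; {\bf 844} (2011) 409 [{\tt arXiv:1009.6097}].

\bibitem{KS2} T.~Kuroki and F.~Sugino, Nucl.\ Phys.\ B {\bf 867} (2013) 448
[{\tt arXiv:1208.3263}]; JHEP {\bf 1403} (2014) 006 [{\tt arXiv:1306.3561}].

\bibitem{EKSS} M.~G.~Endres, T.~Kuroki, F.~Sugino and H.~Suzuki, Nucl.\ Phys.\ B
{\bf 876} (2013) 758 [{\tt arXiv:1308.3306}].

\bibitem{NS} S.~M.~Nishigaki and F.~Sugino, ``Tracy-Widom distribution as instanton
sum of 2D IIA superstrings,'' {\tt arXiv:1405.1633}.

\bibitem{TW} C.~A.~Tracy and H.~Widom, Commun.\ Math.\ Phys.\ {\bf 159} (1994) 151
[{\tt hep-th/9211141}].

\bibitem{KS3} T.~Kuroki and F.~Sugino, {\tt arXiv:1609.01628}; {\tt arXiv:1901.10349}.

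\bibitem{Kuroki} T.~Kuroki, {\tt arXiv:2004.13346}.

\bibitem{PS} V.~Periwal and D.~Shevitz, Phys.\ Rev.\ Lett.\ {\bf 64} (1990) 1326;
Nucl.\ Phys.\ B {\bf 344} (1990) 731.

\bibitem{KMS} I.~R.~Klebanov, J.~M.~Maldacena and N.~Seiberg, Commun.\ Math.\ Phys.\
{\bf 252} (2004) 275 [{\tt hep-th/0309168}].

\bibitem{BBW} D.~Betea, J.~Bouttier and H.~Walsh, {\tt arXiv:2012.01995};
{\tt arXiv:2307.05303}.

\bibitem{KZ} T.~Kimura and A.~Zahabi, {\tt arXiv:2012.06424}; {\tt arXiv:2105.00509}.

\bibitem{LMS} P.~Le~Doussal, S.~N.~Majumdar and G.~Schehr, Phys.\ Rev.\ Lett.\
{\bf 121} (2018) 030603.

\bibitem{CCG} M.~Cafasso, T.~Claeys and M.~Girotti, ``Fredholm determinant solutions
of the Painlev\'e II hierarchy and gap probabilities of determinantal point
processes,'' {\tt arXiv:1902.05595}.

\bibitem{CIK} T.~Claeys, A.~Its and I.~Krasovsky, Comm.\ Pure Appl.\ Math.\ {\bf 63}
(2010) 362 [{\tt arXiv:0901.2473}].

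\bibitem{BH} E.~Br\'ezin and S.~Hikami, Nucl.\ Phys.\ B {\bf 479} (1996) 697;
Commun.\ Math.\ Phys.\ {\bf 283} (2008) 507.

\bibitem{KR} A.~B.~J.~Kuijlaars and P.~Rom\'an, ``Spherical functions approach to sums
of random Hermitian matrices,'' Int.\ Math.\ Res.\ Not.\ (2019) 1005.

\bibitem{EMM} D.~S.~Eniceicu, R.~Mahajan and C.~Murdia, {\tt arXiv:2308.06320}.

\bibitem{BRR} D.~Berenstein, J.~Rodrigues and V.~A.~Rodriguez, {\tt arXiv:2602.18559}.

\bibitem{HCIZ} Harish-Chandra, Amer.\ J.\ Math.\ {\bf 79} (1957) 87; C.~Itzykson and
J.-B.~Zuber, J.\ Math.\ Phys.\ {\bf 21} (1980) 411.

\bibitem{BO} J.~S.~Geronimo and K.~M.~Case, J.\ Math.\ Phys.\ {\bf 20} (1979) 299;
A.~Borodin and A.~Okounkov, Integr.\ Equ.\ Oper.\ Theory {\bf 37} (2000) 386;
E.~L.~Basor and H.~Widom, ibid.\ {\bf 37} (2000) 397.

\bibitem{Nev} R.~Nevanlinna, Acta Math.\ {\bf 58} (1932) 295.

\bibitem{BPM} K.~Biswas and R.~P\'erez-Marco, ``Uniformization of simply connected
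finite type log-Riemann surfaces,'' {\tt arXiv:1011.0812}.
}
\end{thebibliography}
\end{document}
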